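\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp spacetime bounds for a mass critical NLS system]{Sharp spacetime bounds for a mass critical NLS system with and without mass-resonance condition}
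\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
i\partial_tu+\Delta u=\bar uv,\qquad i\partial_tv+\kappa\Delta v=u^2,\qquad (t,x)\in\R\times\R^4,
\]
with $\kappa>0$. Inui, Kishimoto, and Nishimura proved scattering below the ground state mass $M_Q$, for all data if $\kappa=1/2$ and for radial data otherwise. In both cases we show that the optimal bound for $\iint(|u|^3+|v|^3)$ at mass $M$ is $(C_\kappa+o(1))(M_Q-M)^{-1/2}$ as $M\uparrow M_Q$, and we compute $C_\kappa$. We extend the scattering theorem to masses at and slightly above $M_Q$, where the only alternative is trapping near the ground state. Finally, for every $\kappa$ we prove scattering below $M_Q$ with radial symmetry replaced by invariance under a suitable finite group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
This paper concerns the mass-critical system
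\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=\bar uv,\\
i\partial_tv+\kappa\Delta v=u^2,
\end{cases}
\quad (t,x)\in\R\times\R^4,
\end{equation}
with $\kappa>0$ and data in $L^2(\R^4)^2$. We write $w=(u,v)$. The conserved mass and energy are $M(w)=\|u\|_{L^2}^2+\|v\|_{L^2}^2$ and $E=K+E_3$, where
\[
K(w)=\|\nabla u\|_{L^2}^2+\frac\kappa2\|\nabla v\|_{L^2}^2,\qquad E_3(w)=\re\int u^2\bar v\,dx.
\]
Unless stated otherwise, a solution is taken on its maximal lifespan $(T_-,T_+)$. We set
\[
S_I(w)=\int_I\int_{\R^4}(|u|^3+|v|^3)\,dx\,dt,
\]
and write $S$, $S_{\le t}$, $S_{\ge t}$ when $I$ is $(T_-,T_+)$, $(T_-,t]$, $[t,T_+)$, respectively. The solution is forward global and scatters forward in $L^2$ exactly when $S_{\ge t}(w)<\infty$. Otherwise we say that it \emph{blows up forward}. The backward notions are analogous.

Put $\Gamma=\operatorname{diag}(1,2)$ and
\[
[g(\theta,\xi,y,\lambda)w](x)=\lambda^{-2}e^{i(\theta+\xi\cdot x)\Gamma}w\Big(\frac{x-y}{\lambda}\Big).
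\]
If $w$ is a solution, so is $g(\theta-t|\xi|^2,\xi,y+2t\xi,\lambda)w(t/\lambda^2)$, provided that $\xi=0$ or the mass-resonance condition $\kappa=1/2$ holds. The function $\overline{w(-t)}$ is also a solution.

Let $Q=(\phi,\psi)$ be the radial ground state with $\phi>0>\psi$ (see Theorem~\ref{thm:Q}). It solves
\begin{equation}\label{SE}
-\Delta\phi+\phi+\phi\psi=0,\qquad -\kappa\Delta\psi+2\psi+\phi^2=0,
\end{equation}
so $e^{it\Gamma}Q$ is a solution which does not scatter. We put $M_Q=M(Q)$.

\subsection{Known results}
If $\kappa=1/2$, let $\cX=L^2(\R^4)^2$ and let $\cG$ be the group of all $g(\theta,\xi,y,\lambda)$. If $\kappa\ne1/2$, let $\cX$ be the radial subspace and let $\cG$ consist of the elements with $\xi=y=0$. Define
\[
L(M)=\sup\{S(w)\mid w\text{ is a solution with data in }\cX,\ M(w)\le M\}.
\]
Building on the work of Dodson \cite{D1} for the single equation, Inui, Kishimoto, and Nishimura proved the following.

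\begin{thm}[{\cite[Theorems 1.4, 1.5 and Section 1.4]{IKN}}]\label{thm:IKN}
$L(M)<\infty$ for every $M<M_Q$.
\end{thm}

Their proof is by contradiction and gives no information on the size of $L(M)$. Duyckaerts and Merle \cite{DM} determined the growth of the analogous quantity for energy-critical equations, and Ma \cite{Ma} did so for the intercritical NLS. There the ground state is exponentially unstable and the growth is logarithmic. That mechanism is absent in a mass-critical problem.

For the single mass-critical NLS, the solutions at the ground state mass were studied by Merle \cite{Me}, Li and Zhang \cite{LZ}, Fan \cite{F}, and Dodson \cite{D2}, among others. See \cite{CMZ,MMZ} for a cubic system and for the Hartree equation. For \eqref{NLS} with $\kappa=1/2$, Dinh \cite{Di} classified the $H^1$ solutions of mass $M_Q$ with finite blow-up time. In dimension five, Inui and Nishimura \cite{IN} recently proved scattering below the ground state for all $\kappa$ without symmetry. Their method does not cover the mass-critical case.

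\subsection{Main results}
Let $\Lambda=2+x\cdot\nabla$, and let $Y=(Y_1,Y_2)$ be a real radial Schwartz solution of
\begin{equation}\label{Y}
(-\Delta+1-\psi)Y_1+\phi Y_2=\Lambda\phi,\qquad (-\kappa\Delta+2)Y_2+2\phi Y_1=\Lambda\psi.
\end{equation}
Set
\[
m=\int\Big(Y_1\Lambda\phi+\frac12Y_2\Lambda\psi\Big)dx,\qquad S_Q=\int(\phi^3+|\psi|^3)\,dx.
\]
By Lemma~\ref{lem:lin}, $Y$ exists, and $m$ is positive and independent of the choice of $Y$. If $\kappa=1/2$, one can take $Y=-\frac14|x|^2\Gamma Q$, and then $m=\frac14\int|x|^2(\phi^2+\psi^2)\,dx$.

Our first result is the sharp form of Theorem~\ref{thm:IKN}.

\begin{thm}\label{thm:main}
For every $\kappa>0$,
\[
\lim_{M\uparrow M_Q}\sqrt{M_Q-M}\;L(M)=\pi\sqrt m\,S_Q .
\]
The limit is attained along the solutions with data $(1-\tau)Q$ as $\tau\downarrow0$.
\end{thm}

Together with the small data theory, this gives $S(w)\lesssim_\kappa M(w)^{3/2}(M_Q-M(w))^{-1/2}$ for all data in $\cX$ with mass below $M_Q$.

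The second result goes past the threshold. Let $\cQ=\cG Q$, and let $d(w)$ be the distance from $w$ to $\cQ$ in the norm $\|w\|=(\|u\|_{L^2}^2+\frac12\|v\|_{L^2}^2)^{1/2}$. We call a solution with data in $\cQ$ a \emph{solitary wave}.

\begin{thm}\label{thm:above}
Let $\kappa>0$, and consider solutions $w$ with data in $\cX$.

(i) For every $\eta>0$ there are $\beta,T>0$ with the following property. If $M(w)\le M_Q+\beta$, then $d(w(t))\le\eta$ whenever $S_{\le t}(w)\ge T$ and $S_{\ge t}(w)\ge T$. In particular, either $w$ scatters forward, or $d(w(t))\le\eta$ for all $t$ near $T_+$.

(ii) Let $M(w)=M_Q$. Then either $w$ scatters forward, or $d(w(t))\to0$ as $t\to T_+$. Unless $w$ is a solitary wave, it scatters in at least one time direction.
\end{thm}

For $\kappa=1/2$ we also show that a solution of mass $M_Q$ which blows up is a solitary wave or a pseudo-conformal transform of one (Proposition~\ref{prop:rigid}).

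The third result weakens the radial assumption for every $\kappa$.

\begin{thm}\label{thm:finite}
For every $\kappa>0$ there is an integer $k$ with the following property. Let $H\subset O(4)$ be a subgroup under which every nonzero point has at least $k$ images. Then every solution with $H$-invariant data in $L^2(\R^4)^2$ and $M(w)<M_Q$ is global and scatters.
\end{thm}

For example, $H$ can be the cyclic group generated by multiplication by $e^{2\pi i/k}$ on $\mathbb C^2=\R^4$.

\begin{rem}
We do not prove scattering below $M_Q$ for $\kappa\neq1/2$ and data with no symmetry at all. Theorems~\ref{thm:main} and \ref{thm:above} use the uniqueness and nondegeneracy of $Q$ proved in the recent preprint of Chen and Wang \cite{CW}. Theorem~\ref{thm:finite} does not.
\end{rem}

\subsection{Idea of proof}
Let $\delta=M_Q-M(w)$. Near $\cQ$ we construct a virial functional $F$ which is defined on $L^2$. In the rescaled time $s$ it satisfies a discrete version of
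\[
\frac{dF}{ds}\ge(1-o(1))\Big(2\delta+\frac{F^2}{2m}\Big).
\]
Hence a passage near $\cQ$ lasts at most $(\pi+o(1))\sqrt{m/\delta}$. Virial inequalities around the ground state are familiar from the work of Merle and Rapha\"el \cite{MR} and Dodson \cite{D2}. We truncate, in space and in frequency, only the part of the virial which is quadratic in the perturbation. The derivative of the linear part contains the whole mass of the perturbation, which compensates for the kinetic energy lost in the truncation.

The rest of the evolution contributes $O(1)$ to $S(w)$. By compactness, this reduces to showing that a solution of mass $M_Q$ which blows up in both directions is a solitary wave. For $\kappa\ne1/2$ there is no pseudo-conformal symmetry. We prove instead a scale-invariant decay estimate in phase space, by the in/out decomposition of \cite{KTV,KVZ} used in the manner of Li and Zhang \cite{LZ}. For $\kappa=1/2$ we follow the scheme of \cite{F,D2}, which first produces a solution that stays near $\cQ$. We identify that solution by means of $F$ and a long-time Strichartz estimate based on local smoothing.

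{\bf Organization of this paper.}
Section~2 collects known results and the properties of $Q$. Section~3 contains the virial argument near $\cQ$. In Section~4 we classify the minimal mass blow-up solutions and prove Theorem~\ref{thm:above}. Theorems~\ref{thm:main} and \ref{thm:finite} are proved in Sections~5 and 6. The lemmas of Section~2 are proved in Appendix~A.

\section{Preliminaries}

Constants may depend on $\kappa$. We use the real inner product
\[
\LR{w,w'}=\re\int\Big(u\overline{u'}+\frac12v\overline{v'}\Big)dx,
\]
whose norm is $\|\cdot\|$. With $A=\operatorname{diag}(-\Delta,-\kappa\Delta)$ and $\cN(w)=(\bar uv,u^2)$, the system reads $i\partial_tw=Aw+\cN(w)$. Moreover $M(w)=\LR{\Gamma w,w}$ and $K(w)=\LR{Aw,w}$. We put $U(t)=e^{-itA}$.

The operator $P_{\le\mu}$ is the usual Littlewood--Paley projection. Its symbol is radial, takes values in $[0,1]$, equals $1$ for $|\xi|\le\mu$, and vanishes for $|\xi|\ge2\mu$. We set $P_{>\mu}=1-P_{\le\mu}$, $P_\mu=P_{\le\mu}-P_{\le\mu/2}$, and $P_{\le\infty}=1$. We use the Strichartz estimates, including the endpoint $L^2_tL^4_x$ \cite{KT}, and the local smoothing estimate \cite{KY}
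\begin{equation}\label{smoothing}
\|\LR{x}^{-1}\LR{\nabla}^{1/2}U(t)f\|_{L^2_{t,x}}\lesssim\|f\|.
\end{equation}

\subsection{Stability and compactness}
We use the local theory of \cite{HOT} and \cite[Section 2]{IKN}. The flow is continuous in $L^2$. For $H^1$ data the regularity persists, $E$ is conserved, and $K(w(t))\to\infty$ at a finite endpoint of the lifespan.

The stability theorem \cite[Theorem 2.3]{IKN} says the following. Let $\tilde w\in L^\infty_tL^2_x\cap L^3_{t,x}$ solve \eqref{NLS} on $I$ up to an error $e$. Suppose that $\|e\|_{L^{3/2}_{t,x}}$ and $\|U(t-t_0)(w_0-\tilde w(t_0))\|_{L^3_{t,x}}$ are small, in terms of $\|w_0\|$ and the norm of $\tilde w$. Then the solution with $w(t_0)=w_0$ exists on $I$ and is close to $\tilde w$ in $L^3_{t,x}$.

Let $\cK\subset\cX$ be the set of data of mass $M_Q$ whose solutions blow up in both directions. It contains $\cQ$, and it is invariant under $\cG$, complex conjugation, and the flow.

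\begin{prop}[{\cite[Proposition 3.9 and Section 3.4]{IKN}}]\label{prop:PS}
Let $w_n$ be solutions with data in $\cX$ and $\limsup M(w_n)\le M_Q$. If $S_{\le t_n}(w_n)\to\infty$ and $S_{\ge t_n}(w_n)\to\infty$, then there are $g_n\in\cG$ such that a subsequence of $g_nw_n(t_n)$ converges in $L^2$ to an element of $\cK$.
\end{prop}

Indeed, Theorem~\ref{thm:IKN} shows that the critical mass of \cite{IKN} is $M_Q$ and that $M(w_n)\to M_Q$. In \cite{IKN} it is assumed that $M(w_n)\le M_Q$. We reduce to this case by multiplying $w_n(t_n)$ by factors tending to $1$, which preserves the hypotheses by stability. Stability also shows that the limit lies in $\cK$.

A solution is \emph{almost periodic} on $I$ if $g(0,\xi(t),x(t),N(t)^{-1})^{-1}w(t)$, $t\in I$, lies in a compact subset of $L^2$ for some functions $\xi,x,N$. Solutions with data in $\cK$ are almost periodic, by Proposition~\ref{prop:PS} and \cite[Remark 3.7]{IKN}.

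\begin{prop}[{\cite[Sections 3--6]{IKN}}]\label{prop:IKN}
Let $w$ be almost periodic on its lifespan and blow up in both directions. Assume that $\kappa=1/2$ or that $x(t)=\xi(t)=0$.

(i) There is a solution $w'$ which blows up forward and is almost periodic on $[0,\infty)$ with $N(t)\le1$. Each $w'(t)$, $t\ge0$, is a limit of images of the $w(t')$ or $\overline{w(t')}$ under $\cG$. If $x(t)=\xi(t)=0$ for $w$, the same holds for $w'$.

(ii) There is no $c>0$ such that $E(z)\ge cK(z)$ for all $z\in H^1$ of the form
\begin{equation}\label{pieces}
z=e^{i\xi\cdot x\Gamma}\chi P_{\le\mu}w'(t),
\end{equation}
where $t\ge0$, $\xi\in\R^4$, $0<\mu\le\infty$, and $\chi$ is smooth with $0\le\chi\le1$.
\end{prop}

Part (i) is the construction in the proof of \cite[Theorem 3.19]{IKN}. Part (ii) is the content of \cite[Sections 4--6]{IKN}, where a contradiction is derived from $M(w')<M_Q$. That hypothesis enters only through an inequality $E(z)\ge cK(z)$, at three places. At the end of Section~5 it is applied to $w'(0)$ and its Galilean boosts. In Section~6.1 it is applied to the function called $(\widetilde U,\widetilde V)$, and in Section~6.2 to $(\widetilde U_*,\widetilde V_*)$. All these functions have the form \eqref{pieces}.

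\subsection{The ground state}
For $z=(z_1,z_2)$ put $Vz=(\psi\bar z_1+\phi z_2,\,2\phi z_1)$ and $\cL=A+\Gamma+V$. These operators are real-linear and symmetric for $\LR{\cdot,\cdot}$. For real $z',z''$ we write $\cL(z'+iz'')=L_+z'+iL_-z''$. Then \eqref{Y} reads $L_-Y=\Lambda Q$, and $m=\LR{\Lambda Q,Y}$.

\begin{thm}[{\cite{HOT}, \cite[Theorem 1.1]{CW}}]\label{thm:Q}
Up to translation, \eqref{SE} has exactly one $H^1$ solution $Q$ with $\phi>0>\psi$. It is a radial Schwartz ground state, and $\ker L_+=\operatorname{span}\{\partial_jQ\}$. Moreover $E(Q)=0$, $K(Q)=2M_Q$, and
\begin{equation}\label{GN}
|E_3(z)|\le(M(z)/M_Q)^{1/2}K(z),\qquad z\in H^1.
\end{equation}
\end{thm}

The unknowns in \cite{CW} are $(\sqrt{2/\kappa}\,\phi,-\psi)$, and the parameter there is $2/\kappa$.

\begin{lem}\label{lem:gap}
For each $\rho>0$ there is $c>0$ such that $E(z)\ge cK(z)$ whenever $z\in\cX\cap H^1$, $M(z)\le M_Q$, and $d(z)\ge\rho$.
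\end{lem}

The symmetries give
\begin{equation}\label{kernel}
\cL(i\Gamma Q)=\cL\partial_jQ=0,\qquad \cL\Lambda Q=-2\Gamma Q,
\end{equation}
and $\cL(ix_j\Gamma Q)=-2i\partial_jQ$ if $\kappa=1/2$. Let $\cZ$ be the real span of $i\Gamma Q$, $\Lambda Q$, and the $\partial_jQ$. Set
\[
B(z)=2\LR{\Lambda Q,iz}.
\]

\begin{lem}\label{lem:lin}
Equation \eqref{Y} has a real radial Schwartz solution, and $m>0$ does not depend on its choice. For $z\in H^1$,
\begin{align}
\LR{\cL z,z}&\ge c\dist_{H^1}(z,\cZ)^2-C\|z\|\,|\LR{\Gamma Q,z}|,\label{coer1}\\
\LR{\cL z,z}&\ge \frac{B(z)^2}{4m}-C\|z\|\,|\LR{\Gamma Q,z}|.\label{coer2}
\end{align}
\end{lem}

\begin{lem}\label{lem:mod}
The set $\cQ$ is closed. If $w\in\cX$ and $d(w)$ is small, there is a unique decomposition $w=g(Q+\e)$ with $g\in\cG$, $\|\e\|$ small, and
\begin{equation}\label{orth}
\LR{\e,i\Gamma Q}=\LR{\e,Y}=\LR{\e,x_j\Gamma Q}=\LR{\e,i\partial_jQ}=0\qquad(1\le j\le4).
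\end{equation}
We have $\|\e\|\sim d(w)\sim\dist(\e,\cZ)$, and $\|\e\|_{H^1}\sim\dist_{H^1}(\e,\cZ)$ if $w\in H^1$. If $\|w-Q\|$ is small, the parameters $(\theta,\xi,y,\log\lambda)$ of $g$ are $O(\|w-Q\|)$.
\end{lem}

For any $\e$, with $\delta=M_Q-M(Q+\e)$, we have the exact identities
\begin{align}
2\LR{\Gamma Q,\e}&=-\delta-M(\e),\label{mass}\\
E(Q+\e)&=\delta+\LR{\cL\e,\e}+E_3(\e)\qquad(\e\in H^1).\label{energy}
\end{align}
Suppose that $\delta\ge0$, that $\|\e\|$ is small, and that \eqref{orth} holds. Then these identities, \eqref{GN}, and \eqref{coer1} give
\begin{equation}\label{Ecoer}
\|\e\|_{H^1}^2\lesssim E(Q+\e).
\end{equation}

\section{Virial argument near the ground state}

In this section $w$ is a solution with data in $\cX$ and $\delta=M_Q-M(w)\ge0$.

\subsection{Characteristic intervals}
Start from a time $t_0$. As long as $d_n=d(w(t_n))$ is small, we use Lemma~\ref{lem:mod} to define
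\[
w(t_n)=g(\theta_n,\xi_n,y_n,\lambda_n)(Q+\e_n),\qquad t_{n+1}=t_n+\lambda_n^2.
\]
We call $[t_n,t_{n+1}]$ a characteristic interval. Note that $\delta\lesssim d_n$.

\begin{lem}\label{lem:step}
If $d_0$ is small, then $t_1<T_+$ and $d(w(t))\lesssim d_0$ on $[t_0,t_1]$. Moreover,
\begin{gather}
S_{[t_0,t_1]}(w)=S_Q+O(d_0),\label{stepS}\\
\log\frac{\lambda_1}{\lambda_0}=\frac{B(\e_0)}{2m}+O(\delta+d_0^2),\label{steplam}\\
\lambda_0|\xi_1-\xi_0|+\lambda_0^{-1}|y_1-y_0-2\lambda_0^2\xi_0|\lesssim d_0^2.\label{stepxi}
\end{gather}
\end{lem}

\begin{proof}
By the symmetries we may take $t_0=0$ and $w(0)=Q+\e_0$. Write $w(s)=e^{is\Gamma}(Q+\e(s))$, and let $\ell$ be the linearized evolution:
\[
i\partial_s\e=\cL\e+\cN(\e),\qquad i\partial_s\ell=\cL\ell,\qquad \e(0)=\ell(0)=\e_0.
\]
Since $\Gamma+V$ is bounded on $L^2$, the Strichartz estimates on $[0,1]$ give
\begin{equation}\label{linapprox}
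\|\e\|_{L^\infty L^2\cap L^3_{s,x}}+\|\ell\|_{L^\infty L^2}\lesssim d_0,\qquad \|\e-\ell\|_{L^\infty L^2}\lesssim d_0^2.
\end{equation}
This proves the first two assertions and \eqref{stepS}.

For a Schwartz function $Z$ we have $\frac{d}{ds}\LR{Z,\e}=\LR{\cL(iZ),\e}+\LR{iZ,\cN(\e)}$. By \eqref{kernel} and \eqref{mass},
\begin{equation}\label{Bdot}
\frac{d}{ds}B(\e)=2\delta+2M(\e)+2\LR{\Lambda Q,\cN(\e)}.
\end{equation}
Also $\frac{d}{ds}\LR{Y,\e}=-\frac12B(\e)+O(d_0^2)$. Using \eqref{orth} at $s=0$, we obtain
\begin{equation}\label{drift}
\LR{Y,\e(1)}=-\tfrac12B(\e_0)+O(\delta+d_0^2),\qquad |\LR{i\partial_jQ,\e(1)}|+|\LR{x_j\Gamma Q,\e(1)}|\lesssim d_0^2.
\end{equation}
The second estimate is trivial in the radial case. For $\kappa=1/2$ it follows from $\cL\partial_jQ=0$ and $\cL(ix_j\Gamma Q)=-2i\partial_jQ$.

Write $Q+\e(1)=h(Q+\e_1)$ with $h=g(\theta,\xi_1,y_1,\lambda_1)$. The parameters of $h$ are $O(d_0)$, and
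\begin{equation}\label{frame}
\e(1)=q+h\e_1,\qquad q=hQ-Q=i(\theta+\xi_1\cdot x)\Gamma Q-y_1\cdot\nabla Q-(\log\lambda_1)\Lambda Q+O(d_0^2).
\end{equation}
If $Z$ is one of the functions in \eqref{orth}, then $\LR{h\e_1,Z}=\LR{\e_1,(h^{-1}-1)Z}=O(d_0^2)$. Up to $O(d_0^2)$, the pairings of $q$ with $Y$, $x\Gamma Q$, $i\nabla Q$ are $-m\log\lambda_1$, $\frac12M_Qy_1$, $-\frac12M_Q\xi_1$. So \eqref{drift} gives \eqref{steplam} and \eqref{stepxi}.
\end{proof}

\subsection{The virial inequality}
Fix a smooth radial convex function $a$ with $a(x)=|x|^2/2$ for $|x|\le1$ and with $\partial_ra$ constant for $|x|\ge2$. Put $a_R(x)=R^2a(x/R)$ and
\[
\Lambda_R=\nabla a_R\cdot\nabla+\tfrac12\Delta a_R,\qquad \cA=P_{\le R}\Lambda_RP_{\le R}.
\]
Both operators are antisymmetric, and $\cA$ is bounded on $L^2$. Define
\[
F(\e)=B(\e)+\LR{\cA\e,i\e},\qquad F_n=F(\e_n).
\]

\begin{prop}\label{prop:virial}
For each $\alpha\in(0,1)$ there are $R\ge1$ and $c_\alpha,\eta_\alpha>0$ such that, if $d_0\le\eta_\alpha$, then
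\begin{equation}\label{virial}
F_1-F_0\ge(1-\alpha)\Big(2\delta+\frac{F_0^2}{2m}\Big)+c_\alpha d_0^2.
\end{equation}
Moreover $F_0=B(\e_0)+O_\alpha(d_0^2)$, and $|F_0|\le Cd_0$ with $C$ independent of $\alpha$.
\end{prop}

\begin{proof}
The last two assertions hold once $\eta_\alpha\|\cA\|\le1$. We keep the notation of the previous proof and write $P=P_{\le R}$. Constants do not depend on $R$ unless this is indicated.

\emph{Step 1: the change of frame.} We claim that
\begin{equation}\label{step1}
F(\e(1))=F(\e_1)+O(R^{-1}d_0^2)+O_R(d_0^3).
\end{equation}
Every Schwartz seminorm of $q$ is $O(d_0)$, so $\|(\cA-\Lambda)q\|\lesssim R^{-1}d_0$. Insert \eqref{frame} into $F$ and replace $\cA q$ by $\Lambda q$. Since $\LR{\Lambda Q,iQ}=0$, we get
\[
F(\e(1))=\LR{\Lambda hQ,ihQ}+2\LR{h^{-1}\Lambda hQ,i\e_1}+\LR{h^{-1}\cA h\e_1,i\e_1}+O(R^{-1}d_0^2).
\]
Phase rotations and dilations commute with $\Lambda$, and $|\xi_1|+|y_1|\lesssim d_0^2$. Hence the first term is $M_Q\,\xi_1\cdot y_1=O(d_0^4)$, and the second is $B(\e_1)+O(d_0^3)$.

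Conjugation by $h$ shifts and dilates the symbol of $P$, which changes $P$ by $O_R(d_0)$ as a map from $L^2$ to $H^1$. It changes the coefficients of $\Lambda_R$ by $O_R(d_0)$ in $L^\infty$, because $|\partial^\gamma a_R|\lesssim_R\LR{x}^{1-|\gamma|}$. Thus $\|h^{-1}\cA h-\cA\|\lesssim_Rd_0$, and \eqref{step1} follows.

\emph{Step 2: the evolution in a fixed frame.} We have $\frac{d}{ds}\LR{\cA\ell,i\ell}=2\LR{\cA\ell,\cL\ell}$ and $\LR{\cA\ell,\Gamma\ell}=0$. Direct computation gives $2\LR{\Lambda Q,\cN(\ell)}=\LR{(2V+x\cdot\nabla V)\ell,\ell}$, where $\nabla$ acts on the coefficients of $V$. So \eqref{linapprox} and \eqref{Bdot} yield
\begin{equation}\label{step2}
F(\e(1))-F_0=2\delta+\int_0^1\big(2M(\ell)+2\LR{\cA\ell,A\ell}+W\big)\,ds+O_R(d_0^3),
\end{equation}
where $W=\LR{(2V+x\cdot\nabla V)\ell,\ell}+2\LR{\cA\ell,V\ell}$.

Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ for $|x|\le1/2$ and supported in $|x|\le1$. Put $\chi_R=\chi(\cdot/R)$ and $z=\chi_RP\ell$. For a scalar function $f$,
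\[
2\re\int\Lambda_Rf\,\overline{(-\Delta f)}=2\re\int\partial_j\partial_ka_R\,\partial_jf\,\overline{\partial_kf}-\frac12\int\Delta^2a_R\,|f|^2.
\]
The Hessian of $a_R$ is at least $\chi_R^2$, and $\int\chi_R^2|\nabla f|^2=\int|\nabla(\chi_Rf)|^2+\int\chi_R\Delta\chi_R|f|^2$. Therefore
\begin{equation}\label{kin}
2\LR{\cA\ell,A\ell}\ge2K(z)-CR^{-2}d_0^2.
\end{equation}

Next, $\ell$ solves the free equation with a forcing term of size $O(d_0)$ in $L^1L^2$. By \eqref{smoothing}, on $[0,1]\times\R^4$,
\begin{gather*}
\|\LR{x}^{-1}\nabla P\ell\|_{L^2}\lesssim R^{1/2}d_0,\\
\|\LR{x}^{-1}(\ell-P\ell)\|_{L^2}+\|\LR{x}^{-1}(P\ell-z)\|_{L^2}\lesssim R^{-1/2}d_0.
\end{gather*}
We write
\[
2\LR{\cA\ell,V\ell}=-\LR{(\nabla a_R\cdot\nabla V)P\ell,P\ell}+2\LR{\Lambda_RP\ell,[P,V]\ell}.
\]
The kernel of $[P,V]$ gives $\|\LR{x}^2[P,V]\ell\|\lesssim R^{-1}d_0$, while $|\Lambda_Rf|\lesssim|x||\nabla f|+|f|$. So the time integral of the commutator term is $O(R^{-1/2}d_0^2)$. In the other terms of $W$ we may replace $\ell$ and $P\ell$ by $z$ at the same cost. Since $\nabla a_R=x$ on the support of $z$,
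\begin{equation}\label{pot}
\int_0^1W\,ds=2\int_0^1\LR{Vz,z}\,ds+O(R^{-1/2}d_0^2).
\end{equation}

Finally, apply $(1-r)^2\le1-r^2$, $0\le r\le1$, to the symbol of $P$ and to $\chi_R$. This gives
\begin{equation}\label{cutmass}
M(\ell-\chi_RP\ell)\le2\big(M(\ell)-M(\chi_RP\ell)\big).
\end{equation}
Combining \eqref{step1}--\eqref{cutmass}, we obtain
\begin{equation}\label{step2b}
F_1-F_0\ge2\delta+\int_0^1\big(2\LR{\cL z,z}+M(\ell-z)\big)\,ds-CR^{-1/2}d_0^2-C_Rd_0^3.
\end{equation}

\emph{Step 3: coercivity.} The quantity $\LR{\Gamma Q,\ell}$ is constant in $s$, and it is $O(\delta+d_0^2)$ by \eqref{mass}. Also $\frac{d}{ds}B(\ell)=-4\LR{\Gamma Q,\ell}$. The pairing of $\ell-z$ with a fixed Schwartz function is $O(R^{-1}d_0)$. Hence
\[
|\LR{\Gamma Q,z}|+|B(z)-B(\e_0)|\lesssim R^{-1}d_0+\delta+d_0^2.
\]
The linearized flow is a group of bounded operators, and it preserves $\cZ$ by \eqref{kernel}. Thus, on $[0,1]$,
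\[
\dist(z,\cZ)+\|\ell-z\|\ge\dist(\ell,\cZ)\gtrsim\dist(\e_0,\cZ)\gtrsim d_0.
\]
In \eqref{step2b} we use \eqref{coer2} with weight $1-\alpha$ and \eqref{coer1} with weight $\alpha$. This gives
\[
F_1-F_0\ge2\delta+(1-\alpha)\frac{B(\e_0)^2}{2m}+c\alpha d_0^2-CR^{-1/2}d_0^2-C_Rd_0(\delta+d_0^2).
\]
Here $B(\e_0)^2=F_0^2+O_R(d_0^3)$. We obtain \eqref{virial} by choosing first $R$ large and then $\eta_\alpha$ small.
\end{proof}

\section{Minimal mass blow-up solutions}

The aim of this section is the following theorem.

\begin{thm}\label{thm:liouville}
$\cK=\cQ$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:above} from Theorem~\ref{thm:liouville}]
If (i) fails for some $\eta$, there are $w_n,t_n$ as in Proposition~\ref{prop:PS} with $d(w_n(t_n))>\eta$. The limit belongs to $\cK\setminus\cQ$, which is impossible. Part (ii) follows from (i) and Theorem~\ref{thm:liouville}.
\end{proof}

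\subsection{Radial case}
Let $\kappa\ne1/2$, so that the elements of $\cK$ are radial.

\begin{lem}\label{lem:ext}
For every $\sigma>0$, uniformly in $z\in\cK$ and $R\mu\ge1$,
\[
\|\one_{|x|\ge R}P_{>\mu}z\|\lesssim_\sigma(R\mu)^{-\sigma}.
\]
\end{lem}

\begin{proof}
Let $D(R)=\sup_{z\in\cK}\|\one_{|x|\ge R}P_{>1}z\|$. Since $\cK$ is scale invariant, the norm in the lemma is at most $D(R\mu)$. We show that $D(R)\lesssim R^{-\sigma}$ implies $D(R)\lesssim R^{-\sigma-1/2}$ for $R\ge1$. The induction starts at $\sigma=0$.

The radial Fourier transform is $\hat f(k)=\int_0^\infty j(kr)f(r)r^3\,dr$, where
\[
j(r)=J_1(r)/r=e^{ir}b(r)+e^{-ir}\overline{b(r)},\qquad |b^{(l)}(r)|\lesssim_l\LR{r}^{-3/2-l}.
\]
Let $f$ be radial and supported in $R\le|x|\le2R$, with $\|f\|=1$. Let $\varphi$ be the symbol of $P_1$. We split $P_1f=f_++f_-$, where
\[
\hat f_+(k)=\varphi(k)\int e^{-ikr}\overline{b(kr)}f(r)r^3\,dr.
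\]
The amplitude $r^{3/2}\varphi(k)\overline{b(kr)}$ is compactly supported in $k$ and has a bounded $k$-derivative. Writing it as the integral of that derivative and using the one-dimensional Plancherel theorem, we get $\|f_\pm\|\lesssim1$.

For $t\ge0$, a small $c>0$, and any $l$, we claim that
\begin{equation}\label{outgoing}
|U(t)f_+(x)|\lesssim_l\begin{cases}(R+t)^{-3/2},&|x|\ge c(R+t),\\ (R+t)^{-l},&|x|\le c(R+t).\end{cases}
\end{equation}
The first bound follows from Fourier inversion and $|j(k|x|)|\lesssim|x|^{-3/2}$ for $k\sim1$. For the second, the phases in the inversion formula are $\pm k|x|-kr-\kappa'tk^2$ with $\kappa'\in\{1,\kappa\}$. Their $k$-derivatives have size $\sim R+t$, so we integrate by parts repeatedly.

Let $w$ be the solution with $w(0)=z\in\cK$. We have $\LR{w(T),U(T)f_+}\to0$ as $T\to T_+$. Indeed, given $T_n\to T_+$, Proposition~\ref{prop:PS} gives $w(T_n)=g_nz_n$ along a subsequence, with $z_n$ convergent. If the scale of $g_n$ tends to $0$ or $\infty$, the part of $w(T_n)$ with frequencies in $[1/2,2]$ tends to zero. Otherwise a subsequence of $w(T_n)$ converges in $L^2$. Then $T_+=\infty$, and $U(T_n)f_+\rightharpoonup0$.

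The Duhamel formula now gives
\[
|\LR{z,f_+}|\le\int_0^{T_+}|\LR{\cN(w(t)),U(t)f_+}|\,dt.
\]
The term $\cN(P_{\le1/8}w)$ is orthogonal to $U(t)f_+$. The rest of $\cN(w)$ is bounded by a constant times $|P_{>1/8}w|(|w|+|P_{\le1/8}w|)$. Since $w(t)\in\cK$, \eqref{outgoing} and the Cauchy--Schwarz inequality yield
\[
|\LR{z,f_+}|\lesssim\int_0^\infty\Big((R+t)^{-3/2}D\big(c(R+t)/8\big)+(R+t)^{-l}\Big)dt\lesssim R^{-\sigma-1/2}.
\]
The same argument for negative times applies to $f_-$. Hence $\|\one_{R\le|x|\le2R}P_1z\|\lesssim R^{-\sigma-1/2}$. Rescaling, and summing over dyadic shells and frequencies, we complete the induction.
\end{proof}

\begin{lem}\label{lem:H1}
$\cK\subset H^1$. Uniformly in $z\in\cK$ and $R>0$,
\begin{equation}\label{exterior}
\int_{|x|\ge R}(|\nabla z|^2+|z|^3)\,dx\lesssim R^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $w(0)=z$, and choose a compact interval $J\ni0$ with $\|w\|_{L^3(J\times\R^4)}\le\eta\ll1$. Let $X(\mu)$ be the norm of $P_{>\mu}w$ in $L^\infty L^2\cap L^3_{t,x}$ on $J$. The Strichartz estimates give
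\[
X(\mu)\lesssim\inf_{t\in J}\|P_{>\mu}w(t)\|+\eta X(\mu/4).
\]
We use H\"older's inequality on $|x|\le\mu^{-1/2}$ and Lemma~\ref{lem:ext} outside this ball. The infimum is then at most $C_J\mu^{-1/3}X(\mu)+C\mu^{-2}$. Thus $X(\mu)\le C\mu^{-2}+\frac1{32}X(\mu/4)$ for large $\mu$. It follows that $X(\mu)\lesssim_z\mu^{-2}$, so $z\in H^1$.

For \eqref{exterior} we may take $R=1$ by scaling. Write $\nabla P_\mu z=\nabla P_{\le2\mu}P_\mu z$. The decay of the kernel of $\nabla P_{\le2\mu}$ and Lemma~\ref{lem:ext} give, for $\mu\ge1$,
\[
\|\one_{|x|\ge1}\nabla P_\mu z\|\lesssim\mu\|\one_{|x|\ge1/2}P_\mu z\|+\mu^{-1}\lesssim\mu^{-1}.
\]
Summation bounds the gradient term. The cubic term then follows from $\|f\|_{L^3}^3\lesssim\|f\|\|\nabla f\|^2$, applied to $z$ times an exterior cutoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville} for $\kappa\neq1/2$]
Let $w$ have data in $\cK\setminus\cQ$. By Lemmas~\ref{lem:H1} and \ref{lem:gap}, its energy $E$ is finite and positive. Put
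\[
\mathfrak M_R(w)=\LR{\Lambda_Rw,iw}=\int\nabla a_R\cdot\im\big(\bar u\nabla u+\tfrac12\bar v\nabla v\big)\,dx.
\]
The localized virial identity reads
\begin{multline*}
\frac{d}{dt}\mathfrak M_R(w)=2\re\int\partial_j\partial_ka_R\Big(\partial_ju\,\overline{\partial_ku}+\frac\kappa2\partial_jv\,\overline{\partial_kv}\Big)\\
+\frac12\re\int\Delta a_R\,u^2\bar v-\frac12\int\Delta^2a_R\Big(|u|^2+\frac\kappa2|v|^2\Big).
\end{multline*}
By \eqref{exterior}, the right-hand side is $2E+O(R^{-2})$. We fix $R$ so that it is at least $E$ on the whole lifespan.

When $d(w(t))$ is small, write $w(t)=g(\theta,0,0,\lambda)(Q+\e)$. By \eqref{Ecoer}, $\|\nabla\e\|\lesssim\lambda\sqrt E$. Since $\|\Lambda_rQ\|\lesssim1$ for all $r>0$,
\begin{equation}\label{Mbound}
|\mathfrak M_R(w(t))|=\big|2\LR{\Lambda_{R/\lambda}Q,i\e}+\mathfrak M_{R/\lambda}(\e)\big|\lesssim(1+R\sqrt E)\,d(w(t)).
\end{equation}
At all other times $K(w(t))\lesssim E$ by Lemma~\ref{lem:gap}. So $\mathfrak M_R(w(t))$ is bounded, and both $T_-$ and $T_+$ are finite.

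Then $K(w(t))\to\infty$ at both endpoints, and Lemma~\ref{lem:gap} forces $d(w(t))\to0$ there. By \eqref{Mbound}, the strictly increasing function $\mathfrak M_R(w(t))$ tends to zero at both endpoints. This is a contradiction.
\end{proof}

\subsection{Non-radial, mass-resonance case}
In this subsection $\kappa=1/2$ and $M(w)=M_Q$. We begin with a recursive long-time Strichartz estimate whose constants do not depend on the number of characteristic intervals.

\begin{lem}\label{lem:lts}
There are $\eta_*,C>0$ with the following property. Suppose that $d_j\le\eta_*$ and $\lambda_j^{-1}+|\xi_j|\le\nu$ for $0\le j\le n$. Put $J=[t_0,t_n]$ and $X(\mu)=\|P_{>\mu}w\|_{L^2L^4(J\times\R^4)}$. Then, for $t_*\in J$ and $\mu\ge C\nu$,
\[
X(\mu)\le C\|P_{>\mu/4}w(t_*)\|+16^{-18}X(\mu/16).
\]
\end{lem}

\begin{proof}
Let $y(t)$ and $\lambda(t)$ interpolate $y_j$ and $\lambda_j$ linearly. By Lemma~\ref{lem:step}, both are $O(\nu)$-Lipschitz. For $b\ge1$, let $\one_t$ be the indicator function of the ball $|x-y(t)|\le b\lambda(t)$.

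\emph{Step 1.} For $\mu\gg b\nu$ we claim that
\begin{equation}\label{loc}
\Big\|\lambda(t)^{-1}\one_t\int_{t_*}^tU(t-s)P_{>\mu}\one_sf(s)\,ds\Big\|_{L^2_{t,x}}\lesssim_b\frac\nu\mu\,\|\lambda f\|_{L^2_{t,x}}.
\end{equation}
By dyadic summation we may replace $P_{>\mu}$ by $P_\mu$. We apply the Schur test to the symmetric kernel
\[
k(t,s)=\lambda(t)^{-1}\lambda(s)^{-1}\|\one_tU(t-s)P_\mu\one_s\|_{L^2\to L^2}.
\]
If $\mu|t-s|\le100b\min\{\lambda(t),\lambda(s)\}$, then $\lambda(t)\sim\lambda(s)$ and $k\lesssim\lambda(s)^{-2}$. This region contributes $O_b(\nu/\mu)$ to $\int k\,dt$.

In the remaining region, any two points of the two balls are at distance at most $\mu|t-s|/10$. By nonstationary phase, the kernel of $U(t-s)P_\mu$ is $O(\mu^4(\mu^2|t-s|)^{-4})$ there. The Hilbert--Schmidt bound and $\lambda(t),\lambda(s)\lesssim\mu|t-s|$ give $k\lesssim_b\mu^{-2}|t-s|^{-2}$. Since $|t-s|\ge(\mu\nu)^{-1}$ in this region, it also contributes $O_b(\nu/\mu)$. This proves \eqref{loc}.

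\emph{Step 2.} Let $w^\sharp(t)$ be the Hardy--Littlewood maximal function of $|w(t)|$, and let
\[
\Omega=\{(t,x)\mid|x-y(t)|\le b\lambda(t),\ w^\sharp(t,x)\le b\lambda(t)^{-2}\}.
\]
By \eqref{linapprox} and \eqref{stepxi}, $|w(t)|$ differs by $O(\eta_*)$ in $L^2$ from a copy of $|Q|$ with scale $\sim\lambda(t)$ and center $y(t)+O(\lambda(t))$. The maximal function of $|Q|$ lies in $L^2\cap L^\infty$. So, given $\eta>0$, we can choose $b$ large and $\eta_*$ small so that $\|\one_{\Omega^c}w^\sharp\|_{L^\infty L^2}\le\eta$.

Put $f=\cN(w)-\cN(P_{\le\mu/4}w)$. Then $P_{>\mu}\cN(w)=P_{>\mu}f$ and $|f|\lesssim w^\sharp|P_{>\mu/4}w|$. With $Z(\mu)=\|w^\sharp P_{>\mu}w\|_{L^2L^{4/3}}$, the endpoint Strichartz estimate gives
\begin{equation}\label{XZ}
X(\mu)\lesssim\|P_{>\mu}w(t_*)\|+Z(\mu/4).
\end{equation}
The contribution of $\Omega^c$ to $Z(\mu)$ is $O(\eta X(\mu))=O(\eta X(\mu/4))$. On $\Omega$ we use the Duhamel formula and split $f=\one_{\Omega^c}f+\one_\Omega f$. Since $\|w^\sharp\|_{L^\infty L^2}\lesssim1$, the free part and $\one_{\Omega^c}f$ contribute $O(\|P_{>\mu}w(t_*)\|+\eta X(\mu/4))$, with a constant independent of $b$.

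For the last part we note that $\|\one_\Omega w^\sharp(t)\|_{L^4}\lesssim_b\lambda(t)^{-1}$. By \eqref{loc} it contributes
\[
\lesssim_b\frac\nu\mu\|\lambda\one_\Omega f\|_{L^2_{t,x}}\lesssim_b\frac\nu\mu X(\mu/4).
\]
Thus $Z(\mu)\le C\|P_{>\mu}w(t_*)\|+(C\eta+C_b\nu/\mu)X(\mu/4)$. We insert this into \eqref{XZ}, choose $\eta$ small, and then take $\mu/\nu$ large.
\end{proof}

\begin{lem}\label{lem:incr}
For almost every $t$, $\big|\frac{d}{dt}E(P_{\le\mu}w(t))\big|\lesssim\mu^2\|P_{>\mu/32}w(t)\|_{L^4}^2$.
\end{lem}

\begin{proof}
Let $P=P_{\le\mu}$, $z=Pw$, $w_l=P_{\le\mu/32}w$, and $w_h=w-w_l$. The derivative is $2\LR{Az+\cN(z),-ie}$, where $e=P\cN(w)-\cN(z)=e_1+e_2$ and
\[
e_1=P[\cN'(w_l)w_h]-\cN'(w_l)Pw_h,\qquad e_2=P\cN(w_h)-\cN(Pw_h).
\]
We have $\|e_2\|\lesssim\|w_h\|_{L^4}^2$, and $\|Az+\cN(z)\|\lesssim\mu^2$ by Bernstein's inequality.

The Fourier transform of $e_1$ vanishes for $|\xi|\le\mu/2$, so $ie_1$ is orthogonal to $Aw_l+\cN(w_l)$. Finally, $\|e_1\|_{L^{4/3}}\lesssim\|w_h\|_{L^4}$ and $\|A(z-w_l)+\cN(z)-\cN(w_l)\|_{L^4}\lesssim\mu^2\|w_h\|_{L^4}$.
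\end{proof}

\begin{prop}\label{prop:rigid}
Let $\eta_{1/2}$ be as in Proposition~\ref{prop:virial}, and suppose that $d(w(t))\le\eta_{1/2}$ for all $t$ near $T_+$. If $T_+=\infty$, then $w$ is a solitary wave. If $T_+<\infty$, then $w$ is a pseudo-conformal transform of a solitary wave, and it scatters backward.
\end{prop}

\begin{proof}
Start at a time $t_0$ near $T_+$. All the $t_n$ are defined, and $t_n\to T_+$ by \eqref{stepS}. We apply \eqref{virial} with $\alpha=1/2$ and $\delta=0$. The sequence $F_n$ is bounded and nondecreasing, so $\sum d_n^2<\infty$. Hence $F_n\to0$ and $F_n\le0$. Then $|F_{n+1}|\le|F_n|-c|F_n|^2$, which gives
\begin{equation}\label{tail}
\sum_{j\ge n}d_j^2\lesssim|F_n|\lesssim n^{-1}.
\end{equation}
By \eqref{steplam}, $\log(\lambda_{n+1}/\lambda_n)=F_n/(2m)+O(d_n^2)$. Therefore
\begin{equation}\label{mono}
\lambda_{n+1}/\lambda_n\to1,\qquad \lambda_n\lesssim\lambda_j\quad(j\le n).
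\end{equation}
Discarding finitely many intervals, we may assume that $d_j\le\eta_*$ for all $j$.

\emph{The case $T_+=\infty$.} Here $\sum\lambda_n^2=\infty$, so $\lambda_n\ge n^{-2/3}$ for infinitely many $n$. Fix such an $n$. By \eqref{mono} and \eqref{stepxi},
\[
\lambda_j^{-1}+|\xi_j|\lesssim n^{2/3}\qquad(j\le n).
\]
By \eqref{tail}, there is $k\in[n/2,n]$ with $d_k\lesssim n^{-1}$. Let $w^n$ be the solution with $w^n(t_0)=e^{-i\xi_k\cdot x\Gamma}w(t_0)$. It has the same $t_j,\lambda_j,\e_j$ as $w$, and its frequency centers are $\xi_j-\xi_k$. Since $Q$ is Schwartz,
\[
\|P_{>\mu'}w^n(t_k)\|\le\|\e_k\|+\|P_{>\mu'\lambda_k}Q\|\lesssim n^{-1}\qquad(\mu'\gtrsim n^{3/4}).
\]

Let $\mu=n^{5/6}$. We apply Lemma~\ref{lem:lts} to $w^n$ with $t_*=t_k$ and $\nu\sim n^{2/3}$, and iterate it $l$ times, where $16^l\sim n^{1/12}$. The Strichartz estimates on each characteristic interval give $X\lesssim n^{1/2}$ at all frequencies. Hence
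\begin{equation}\label{Xsmall}
X(\mu/32)\lesssim n^{-1}+n^{-18/12}n^{1/2}\lesssim n^{-1}.
\end{equation}
Put $\e'=P_{\le\mu\lambda_k}(Q+\e_k)-Q$. Then
\[
\|\e'\|\lesssim n^{-1},\qquad \|\e'\|_{H^1}\lesssim\mu\lambda_kn^{-1},\qquad M_Q-M(Q+\e')\lesssim\|P_{>\mu/2}w^n(t_k)\|^2\lesssim n^{-2}.
\]
So \eqref{energy} gives $E(P_{\le\mu}w^n(t_k))=\lambda_k^{-2}E(Q+\e')\lesssim\mu^2n^{-2}$. By Lemma~\ref{lem:incr} and \eqref{Xsmall}, the function $z_n=P_{\le\mu}w^n(t_0)$ satisfies $E(z_n)\lesssim\mu^2n^{-2}=n^{-1/3}$.

Since $|\xi_k|\ll\mu$, we have $\|z_n-w^n(t_0)\|\to0$. Thus $d(z_n)\to d_0$, and $|z_n|\to|w(t_0)|$ in $L^2$. If $d_0>0$, Lemma~\ref{lem:gap} and the Sobolev inequality give $\|z_n\|_{L^4}\to0$, which is absurd. So $w$ is a solitary wave.

\emph{The case $T_+<\infty$.} We may take $T_+=0$. The pseudo-conformal transform
\[
w^*(\tau,x)=\tau^{-2}e^{i|x|^2\Gamma/(4\tau)}w(-1/\tau,x/\tau)
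\]
is a solution for all large $\tau$. Let $t=-1/\tau\in[t_n,t_{n+1}]$. We expand the quadratic phase around the center of the transformed ground state, and absorb its affine part into $\cG$. This gives
\[
d(w^*(\tau))\lesssim d_n+\|(e^{ib|x|^2\Gamma}-1)Q\|,\qquad b=\frac{\lambda_n^2}{4|t|}.
\]
Since $|t|\ge\sum_{j>n}\lambda_j^2$, \eqref{mono} shows that $b\to0$. By the first case, $w^*$ is a solitary wave. Inverting the transform, we find $T_-=-\infty$ and $S_{\le-1}(w)=S_{(0,1]}(w^*)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville} for $\kappa=1/2$]
Let $w(0)\in\cK\setminus\cQ$. We first show that $\inf_td(w(t))=0$. Otherwise the solution $w'$ of Proposition~\ref{prop:IKN} has mass $M_Q$ and satisfies $d(w'(t))\ge\rho>0$ for all $t\ge0$. Let $z$ be as in \eqref{pieces}. The proof of \eqref{cutmass} gives
\[
\|w'(t)-\chi P_{\le\mu}w'(t)\|^2\lesssim M_Q-M(z)\lesssim d(z).
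\]
Hence $\rho\le d(z)+Cd(z)^{1/2}$, and $d(z)$ is bounded below. By Lemma~\ref{lem:gap}, this contradicts Proposition~\ref{prop:IKN}~(ii).

After a time reversal if necessary, there are $\tau_n>0$ with $d(w(\tau_n))\to0$. Fix $0<\eta<\min\{\eta_{1/2},d(w(0))\}$, and let $s_n$ be the last time before $\tau_n$ at which $d(w(s_n))=\eta$. By Proposition~\ref{prop:PS}, a subsequence of $g_nw(s_n)$ converges to $w_\infty(0)\in\cK$, and $d(w_\infty(0))=\eta$.

Let $\tau_n'>0$ correspond to $\tau_n$ for the solution with data $g_nw(s_n)$. No subsequence of $\tau_n'$ converges to a time in the lifespan of $w_\infty$, since otherwise $w_\infty$ would meet $\cQ$. Continuity of the flow therefore gives $d(w_\infty(t))\le\eta$ on the whole forward lifespan. By Proposition~\ref{prop:rigid}, $w_\infty$ is a solitary wave or scatters backward. Both are impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

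\subsection{Upper bound}
Fix $\alpha\in(0,1)$ and $\eta\le\min\{\alpha,\eta_\alpha\}$, and take $T$ from Theorem~\ref{thm:above}~(i). Let $\delta=M_Q-M(w)>0$ and suppose that $S(w)>2T$. By Theorem~\ref{thm:IKN}, the set
\[
J=\{t\mid S_{\le t}(w)\ge T,\ S_{\ge t}(w)\ge T\}
\]
is a compact interval. On it we have $d(w(t))\le\eta$. Let $t_0=\min J$, and let $n$ be the number of the $t_j$ which lie in $J$.

Put $G(r)=2\delta+r^2/(2m)$. For $j<n$, Proposition~\ref{prop:virial} gives $F_{j+1}\ge F_j+(1-\alpha)G(F_j)$. Since $\delta+|F_j|\lesssim\eta$, we have $G(r)\le(1+C\alpha)G(F_j)$ for $F_j\le r\le F_j+G(F_j)$. Hence
\[
n\,\frac{1-\alpha}{1+C\alpha}\le\sum_{j<n}\int_{F_j}^{F_{j+1}}\frac{dr}{G(r)}\le\int_\R\frac{dr}{G(r)}=\pi\sqrt{\frac m\delta}.
\]
By \eqref{stepS}, $S(w)\le2T+n(S_Q+C\alpha)$. Since $\delta\ge M_Q-M$ when $M(w)\le M$,
\[
\limsup_{M\uparrow M_Q}\sqrt{M_Q-M}\,L(M)\le\frac{1+C\alpha}{1-\alpha}\,\pi\sqrt m\,(S_Q+C\alpha).
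\]
We let $\alpha\to0$.

\subsection{Lower bound}
Let $w(0)=(1-\tau)Q$ with $\tau>0$ small. By Theorem~\ref{thm:Q},
\[
\delta=(2\tau-\tau^2)M_Q,\qquad E(w)=2\tau(1-\tau)^2M_Q\le\delta.
\]
We start from $t_0=0$. Then $\lambda_0=1+O(\tau)$, and $\xi_j=y_j=0$ because $w$ is radial. Fix $1<\lambda_-<\lambda_+$. The constants below may depend on $\lambda_\pm$.

As long as $\lambda_j\le\lambda_+$, we have $E(Q+\e_j)=\lambda_j^2E(w)\le\lambda_j^2\delta$. Then \eqref{Ecoer} gives $\|\e_j\|_{H^1}\lesssim\sqrt\delta$, so the next characteristic interval is defined. By \eqref{coer2}, \eqref{mass}, and \eqref{energy},
\[
\lambda_j^2\delta\ge\delta+\frac{B(\e_j)^2}{4m}-C\delta^{3/2}.
\]
With \eqref{steplam}, this gives
\[
\Big|\log\frac{\lambda_{j+1}}{\lambda_j}\Big|\le\sqrt{\frac\delta m}\,\big(\lambda_j^2-1+C\sqrt\delta\big)^{1/2}+C\delta.
\]

The derivative of $\arccos(1/\lambda)$ with respect to $\log\lambda$ is $(\lambda^2-1)^{-1/2}$. So, while $\lambda_j\in[\lambda_-,\lambda_+]$, the quantity $\arccos(1/\lambda_j)$ changes by at most $(1+o(1))\sqrt{\delta/m}$ in each step, as $\tau\to0$. Since $S(w)<\infty$, some $\lambda_j$ exceeds $\lambda_+$. Counting the steps and using \eqref{stepS}, we obtain
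\[
S_{\ge0}(w)\ge\Big(\arccos\frac1{\lambda_+}-\arccos\frac1{\lambda_-}-o(1)\Big)\sqrt{\frac m\delta}\,S_Q.
\]
The data are real, so $S(w)=2S_{\ge0}(w)$. We let $\tau\to0$, and then $\lambda_-\to1$ and $\lambda_+\to\infty$. This gives $\liminf\sqrt\delta\,S(w)\ge\pi\sqrt m\,S_Q$ and completes the proof. \qed

\section{Proof of Theorem~\ref{thm:finite}}

By stability, there is $\e_*>0$ with the following property. If $M(r)\le2M_Q$ and $\|U(t)r\|_{L^3_{t,x}}\le\e_*$, then the solution with data $r$ is global and small in $L^3_{t,x}$.

Write $D_\lambda=g(0,0,0,\lambda)$, and call a sequence $T_n=D_{\lambda_n}U(s_n)$ a \emph{centered frame}. For $\zeta=(\xi,y)\in\R^8$ put
\[
\pi(\zeta)(u,v)=\big(e^{i\xi\cdot x}u(x-y),\,e^{i\xi\cdot x/\kappa}v(x-y)\big).
\]
By the inverse Strichartz inequality \cite[Proposition 3.3]{IKN}, there is $c_*>0$ with the following property. If $M(r_n)\le2M_Q$ and $\|U(t)r_n\|_{L^3_{t,x}}\ge\e_*$, then along a subsequence
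\begin{equation}\label{inverse}
\pi(\zeta_n)^{-1}T_n^{-1}r_n\rightharpoonup\Phi,\qquad M(\Phi)\ge c_*,
\end{equation}
for some $\zeta_n$ and some centered frame $T_n$. We fix $k>2M_Q/c_*$ and let $H$ be as in the theorem.

\begin{lem}\label{lem:centered}
Let $M(r_n)\le2M_Q$.

(i) If the $r_n$ are $H$-invariant and $\|U(t)r_n\|_{L^3_{t,x}}\ge\e_*$, then we may take $\zeta_n=0$ in \eqref{inverse}.

(ii) Suppose that $\|U(t)r_n\|_{L^3_{t,x}}\le\e_*$ and $T_n^{-1}r_n\rightharpoonup0$. Let $\rho_n$ be the solution with $\rho_n(0)=r_n$. Then $\tilde\rho_n(s)=D_{\lambda_n}^{-1}\rho_n(\lambda_n^2(s-s_n))$ tends to zero in $L^2_{\rm loc}(\R^{1+4})$.
\end{lem}

\begin{proof}
(i) If $\zeta_n$ has a convergent subsequence, we absorb its limit into $\Phi$. Otherwise we may assume that $|\zeta_n|\to\infty$ and $\zeta_n/|\zeta_n|\to\zeta$. Choose $h_1,\dots,h_k\in H$ such that the $h_j\zeta$ are distinct. Then $|h_j\zeta_n-h_l\zeta_n|\to\infty$ for $j\ne l$, so $\pi(h_j\zeta_n)^{-1}\pi(h_l\zeta_n)$ tends weakly to zero. By invariance, $\pi(h_j\zeta_n)^{-1}T_n^{-1}r_n\rightharpoonup\Phi\circ h_j^{-1}$. Bessel's inequality gives $kc_*\le2M_Q$, a contradiction.

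(ii) We have
\[
\tilde\rho_n(s)=U(s)T_n^{-1}r_n-i\int_{s_n}^sU(s-s')\cN(\tilde\rho_n(s'))\,ds',
\]
and $\cN(\tilde\rho_n)$ is bounded in $L^{3/2}_{s,x}$. By \eqref{smoothing}, the Strichartz estimates, and the Christ--Kiselev lemma, $\tilde\rho_n$ is bounded in $L^2_sH^{1/2}_{\rm loc}$. The equation then makes it precompact in $L^2_{\rm loc}$.

Along a subsequence, let $\tilde\rho_n\to\rho$ in $L^2_{\rm loc}$ and $s_n\to s_\infty\in[-\infty,\infty]$. Then $\cN(\tilde\rho_n)\rightharpoonup\cN(\rho)$ in $L^{3/2}_{s,x}$, so $\rho(s)=-i\int_{s_\infty}^sU(s-s')\cN(\rho(s'))\,ds'$. Hence $\|\rho\|_{L^3}\lesssim\|\rho\|_{L^3}^2$. Since this norm is small, $\rho=0$.
\end{proof}

Define $L_H$ in the same way as $L$, but with $H$-invariant data, and let $M_H=\sup\{M\mid L_H(M)<\infty\}$. Suppose that $M_H<M_Q$. Let $w_n$ be $H$-invariant solutions with $M(w_n)\le M_H$ such that $S_{\le0}(w_n)\to\infty$ and $S_{\ge0}(w_n)\to\infty$. We show that $w_n(0)$ is precompact modulo dilations.

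We apply Lemma~\ref{lem:centered}~(i) repeatedly, subtracting the weak limit each time. Each step removes mass at least $c_*$, so the process stops. As usual, along a subsequence we obtain
\[
w_n(0)=\sum_{j=1}^JT_n^j\Phi^j+r_n,\qquad \|U(t)r_n\|_{L^3_{t,x}}\le\e_*,\qquad (T_n^j)^{-1}r_n\rightharpoonup0.
\]
The $\Phi^j$ are $H$-invariant, the masses decouple, and for $j\ne l$,
\[
\Big|\log\frac{\lambda_n^j}{\lambda_n^l}\Big|+\frac{|(\lambda_n^j)^2s_n^j-(\lambda_n^l)^2s_n^l|}{\lambda_n^j\lambda_n^l}\to\infty.
\]
We may assume that each $s_n^j$ converges in $[-\infty,\infty]$. Let $W^j$ be the solution with $\|W^j(s_n^j)-U(s_n^j)\Phi^j\|\to0$.

Suppose that $M(\Phi^j)<M_H$ for all $j$. Then $S(W^j)<\infty$, and
\[
\rho_n(t)+\sum_{j=1}^JD_{\lambda_n^j}W^j\big(s_n^j+t/(\lambda_n^j)^2\big)
\]
is a sum of solutions which are bounded in $L^\infty L^2\cap L^3_{t,x}$. The product of any two distinct terms tends to zero in $L^{3/2}_{t,x}$. To see this, approximate the $W^j$ in $L^3_{t,x}$ by test functions, and use the orthogonality of the frames and Lemma~\ref{lem:centered}~(ii). Stability then bounds $S(w_n)$, a contradiction.

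Hence $J=1$ and $r_n\to0$ in $L^2$. If $s_n^1\to\pm\infty$, the free evolution of $w_n(0)$ would tend to zero in $L^3_{t,x}$ on a half-line, which stability again excludes. This proves the precompactness.

As in the proof of \cite[Theorem 3.8]{IKN}, the precompactness yields a solution of mass $M_H$ which blows up in both directions and is almost periodic with $x(t)=\xi(t)=0$. We apply Proposition~\ref{prop:IKN} to it. Every $z$ in \eqref{pieces} has mass at most $M_H$, so \eqref{GN} gives $E(z)\ge(1-\sqrt{M_H/M_Q})K(z)$. This contradicts Proposition~\ref{prop:IKN}~(ii). Therefore $M_H\ge M_Q$. \qed

\appendix
\section{Proof of lemmas in Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
First let $0\ne z\in\cX\cap H^1$ satisfy $M(z)\le M_Q$ and $E(z)=0$. By \eqref{GN}, $M(z)=M_Q$. The pair $z^*=(|z_1|,-|z_2|)$ satisfies $0\le E(z^*)\le E(z)$, so it minimizes $E$ at mass $M_Q$. Thus $Az^*+\cN(z^*)+\omega\Gamma z^*=0$, and pairing with $z^*$ gives $\omega=K(z^*)/(2M_Q)>0$.

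By the strong maximum principle and Theorem~\ref{thm:Q}, $z^*$ is a rescaled translate of $Q$. The equality $K(z)=K(z^*)$ forces $z_1$ and $z_2$ to have constant phases. Then $E_3(z)=E_3(z^*)$ gives $z=e^{i\theta\Gamma}z^*\in\cQ$.

If the lemma fails, there are $z_n$ with $M(z_n)\le M_Q$, $d(z_n)\ge\rho$, $K(z_n)=1$, and $E(z_n)\to0$. They do not tend to zero in $L^3$. So after translations, which are not needed in the radial case, a subsequence has a weak $H^1$ limit $z\neq0$. By the Brezis--Lieb lemma, $E(z_n)=E(z)+E(z_n-z)+o(1)$, and likewise for $M$. Both energies on the right are nonnegative for large $n$, so $E(z)=0$. Hence $z\in\cQ$ and $z_n\to z$ in $L^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
For real $z=(\phi f,\psi g)$, equation \eqref{SE} gives
\[
\LR{L_-z,z}=\int\Big(\phi^2|\nabla f|^2+\frac\kappa2\psi^2|\nabla g|^2+\frac12\phi^2|\psi|(2f-g)^2\Big)dx.
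\]
So $L_-\ge0$ and $\ker L_-=\R\Gamma Q$. Since $\LR{\Lambda Q,\Gamma Q}=0$, the Fredholm alternative gives a radial solution $Y$, unique modulo $\Gamma Q$. It is Schwartz by elliptic bootstrapping, and $m=\LR{L_-Y,Y}>0$.

Let $\LR{\Gamma Q,z}=0$. Normalize $Q+\tau z$ to have mass $M_Q$, which changes it by $O(\tau^2)$. Then \eqref{GN} and \eqref{energy} give $\LR{\cL z,z}\ge0$ as $\tau\to0$. A null vector of this form on the hyperplane $\LR{\Gamma Q,z}=0$ satisfies $\cL z\in\R\Gamma Q$. By \eqref{kernel} and the description of $\ker L_\pm$, the null space is $\cZ$. The form $\LR{Vz,z}$ is compact on $H^1$, so \eqref{coer1} holds on the hyperplane. For general $z$ we subtract $M_Q^{-1}\LR{\Gamma Q,z}Q$.

For \eqref{coer2}, write $z=z'+iz''$ with $z',z''$ real, and apply \eqref{coer1} to $z'$. Since $B(z)=-2\LR{L_-Y,z''}$, the Cauchy--Schwarz inequality gives $B(z)^2\le4m\LR{L_-z'',z''}$.
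\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
If the parameters of $g$ leave every compact set, then $gQ\rightharpoonup0$. Also $gQ=Q$ only for the identity. So $\cQ$ is closed, and $gQ$ is near $Q$ only if $g$ is near the identity.

The conditions \eqref{orth} read $\LR{w,gZ}=\LR{Q,Z}$ with $Z$ Schwartz, so they are smooth in $(g,w)$. Consider the pairings of $i\Gamma Q,\Lambda Q,\partial_jQ,ix_j\Gamma Q$ with $i\Gamma Q,Y,x_j\Gamma Q,i\partial_jQ$. Their matrix is diagonal, with entries $\|\Gamma Q\|^2$, $m$, $-M_Q/2$, $-M_Q/2$. In the radial case only the first two are needed, since the other conditions hold automatically. The implicit function theorem gives the decomposition, its uniqueness, and the bounds on $\e$ and the parameters.

Finally, let $\e=\zeta+r$ with $\zeta\in\cZ$. The same matrix and \eqref{orth} give $\|\zeta\|_{H^1}\lesssim\|r\|$. This proves the assertions on the distance to $\cZ$.
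\end{proof}

\end{document}
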